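\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\rank}{rank}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zn}[1]{(\mathbb{Z}/#1\mathbb{Z})^{n}}

\begin{document}

\title[Bounds for the Erd\H{o}s-Ginzburg-Ziv Constant]{New Upper and Lower Exponential Bounds for the Erd\H{o}s-Ginzburg-Ziv Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Erd\H{o}s-Ginzburg-Ziv constant $\s(G)$ is the least length that forces a sequence in the finite abelian group $G$ to have $\exp(G)$ terms with sum zero. Han and Zhang recently proved that $\s(\Zn{k})\leq4^{n}k$. We sharpen their argument to show that for every odd prime $p$,
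\[
\s\left(\F_{p}^{n}\right)\leq2(p-1)\gamma_{p}^{n}+1,
\]
where $\gamma_{p}<4\cdot2^{-1/p}$ is the base that Naslund obtained by assuming property $D$. With a further argument we lower the base by an absolute amount when the modulus is twice an odd prime power $q$:
\[
\s\left(\Zn{2q}\right)\leq100\,q^{5/2}\,3.28^{n}.
\]
We also give a construction showing that $\s(\F_{p}^{n})>(p-1)\,2.316^{n}$ for all large $p$ and $n$, which improves on Edel's base of $2.139\dots$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group of exponent $\exp(G)$. Its Erd\H{o}s-Ginzburg-Ziv constant $\s(G)$ is the least $N$ such that among any $N$ elements of $G$, repetitions allowed, there are $\exp(G)$ whose sum is zero. The name comes from the 1961 theorem \cite{EGZ} that $\s(\Z/k\Z)=2k-1$. In two dimensions Reiher \cite{Reiher} showed that the answer is $4k-3$. In any dimension, the vertices of the unit cube give Harborth's \cite{Harborth} bound
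\[
\s\left(\Zn{k}\right)\geq(k-1)2^{n}+1,
\]
which is an equality when $k$ is a power of $2$. For odd $k$ the base $2$ was raised by Elsholtz \cite{Elsholtz}, and then by Edel \cite{Edel}, who proved that
\begin{equation}
\s\left(\Zn{k}\right)\geq(k-1)\,96^{\lfloor n/6\rfloor}+1=(k-1)(2.139\ldots+o(1))^{n}.\label{eq:Edel}
\end{equation}

As for upper bounds, Alon and Dubiner \cite{AlonDubiner} showed that the growth in $k$ is linear when $n$ is fixed, and Zakharov \cite{Zakharov} proved that $\s(\F_{p}^{n})\leq4^{n}p$ once the prime $p$ is large in terms of $n$. For fixed $p$ and large $n$, progress followed the work of Croot, Lev and Pach \cite{CLP} and of Ellenberg and Gijswijt \cite{EG}. Naslund \cite{Naslund} proved that
\[
\s\left(\F_{p}^{n}\right)\leq(p-1)2^{p}\left(J(p)\,p\right)^{n},\qquad0.84<J(p)<0.92,
\]
and Fox and Sauermann \cite{FoxSauermann} improved the leading factor to $2p$. The base was reduced to $2\sqrt{p}$ by Sauermann \cite{Sauermann}, and to $C_{\varepsilon}p^{\varepsilon}$ by Sauermann and Zakharov \cite{SZ}. In October 2026, Han and Zhang \cite{HanZhang} proved that for all $k$ and $n$,
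\begin{equation}
\s\left(\Zn{k}\right)\leq\binom{2n}{n}(k-1)+1.\label{eq:HZ}
\end{equation}
To our knowledge, the base $4$ in (\ref{eq:HZ}) is the best on record for every prime $p\geq5$. In this paper we lower it for each modulus, and we raise the base in (\ref{eq:Edel}) for large primes.

For an odd prime $p$, define
\[
\gamma_{p}=\min_{0<x<1}\frac{1-x^{p}}{1-x}\,x^{-\frac{p-1}{p}}.
\]
The quantity being minimized increases with $p$, and hence so does $\gamma_{p}$. The first values are
\[
\gamma_{3}=2.755\ldots,\qquad\gamma_{5}=3.371\ldots,\qquad\gamma_{7}=3.585\ldots,\qquad\gamma_{11}=3.746\ldots,
\]
and the choice $x=1/2$ shows that $\gamma_{p}<4\cdot2^{-1/p}$. Our first result is:

\begin{thm}
\label{thm:prime}Let $p$ be an odd prime. A sequence in $\F_{p}^{n}$ with no $p$ terms summing to zero has length at most $2(p-1)\gamma_{p}^{n}$. In particular, if $A\subset\F_{p}^{n}$ has no $p$ distinct elements summing to zero, then
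\[
|A|\leq2(p-1)\gamma_{p}^{n},
\]
and
\[
\s\left(\F_{p}^{n}\right)\leq2(p-1)\gamma_{p}^{n}+1.
\]
The same bounds hold with $C\gamma_{p}^{n}/\sqrt{n}$ in place of $\gamma_{p}^{n}$, where $C$ is an absolute constant.
\end{thm}

For $p=3$ the base is that of Ellenberg and Gijswijt. For each $p\geq5$ the bound is exponentially smaller than (\ref{eq:HZ}). Naslund \cite[Section 5]{Naslund} reached the base $\gamma_{p}$ under the hypothesis that $\F_{p}^{n}$ has \emph{property $D$} \cite[Section 7]{GaoGeroldinger}, meaning that every element of an extremal sequence occurs exactly $p-1$ times. Theorem \ref{thm:prime} gives this base with no hypothesis. The usual reduction to primes extends it as follows:

\begin{cor}
\label{cor:general}Suppose that $k$ is not a power of $2$, and let $p$ be its largest prime factor. Then
\[
\s\left(\Zn{k}\right)\leq2(k-1)\gamma_{p}^{n}+1.
\]
\end{cor}

The idea behind Theorem \ref{thm:prime} is due to Han and Zhang. They split a long sequence into disjoint blocks that polynomials of low degree cannot tell apart, and multiply the blocks in the group ring, in the tradition of Olson \cite{Olson} and Petrov \cite{Petrov}. For Theorem \ref{thm:prime} we only need to run their argument at the least degree that the group ring permits, and to count monomials as in \cite{Naslund}. The next two theorems require new arguments.

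\subsection{Even Moduli}

The base $\gamma_{p}$ tends to $4$ as $p$ grows. A single factor of $2$ in the modulus is enough to keep the base away from $4$.

\begin{thm}
\label{thm:even}Let $q$ be an odd prime power. Then
\[
\s\left(\Zn{2q}\right)\leq100\,q^{5/2}\,3.28^{n}.
\]
\end{thm}

Since $3.28<\gamma_{5}$, this is exponentially stronger than Corollary \ref{cor:general} whenever $q$ is not a power of $3$. For comparison, Bhowmick \cite{Bhowmick} recently proved a lower bound with base $2.034$ for these groups. Theorem \ref{thm:even} carries over to many other moduli.

\begin{cor}
\label{cor:even}Suppose that $2^{a}$ divides $k$, and that at most $a$ distinct primes larger than $3$ divide $k$. Then
\[
\s\left(\Zn{k}\right)\leq100\,k^{5/2}\,3.28^{n}.
\]
\end{cor}

The standard way to handle a factor of $2$ is to group the $N$ terms into about $N/2$ disjoint pairs that are congruent modulo $2$. We use all of the congruent pairs, of which there are at least about $N^{2}/2^{n+1}$. These pairs overlap, and the work lies in finding a zero sum made of disjoint ones.

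\subsection{A Lower Bound}

In the other direction, we prove:

\begin{thm}
\label{thm:lower}There are absolute constants $p_{0}$ and $n_{0}$ such that if $n\geq n_{0}$, and $k\geq2$ has no prime factor less than $p_{0}$, then
\[
\s\left(\Zn{k}\right)\geq(k-1)\,2.316^{n}+1.
\]
\end{thm}

This base exceeds the one in (\ref{eq:Edel}), and also the base $2.229\ldots$ that Lu \cite{Lu} recently obtained for $k=3$. As in Edel's work on caps \cite{EdelCaps}, we pass to a suitable subset of a large Cartesian power. The new point is that a nonnegative coordinate can force the sum of other coordinates to be sparse, and a sparse vector is detected by a small number of Reed-Solomon checks.

Together, Theorems \ref{thm:prime} and \ref{thm:lower} show that for every large prime $p$,
\[
2.316\leq\liminf_{n\rightarrow\infty}\s\left(\F_{p}^{n}\right)^{1/n}\leq\limsup_{n\rightarrow\infty}\s\left(\F_{p}^{n}\right)^{1/n}\leq\gamma_{p}.
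\]
We have not determined the true rate, and we have not been able to prove an upper bound $(4-\varepsilon)^{n}$ for primes with $\varepsilon$ independent of $p$. Lov\'{a}sz and Sauermann \cite{LovaszSauermann} showed that $\gamma_{p}$ is the exact growth rate of $p$-colored sum-free sets in $\F_{p}^{n}$, so no argument that also bounds those sets can improve the base in Theorem \ref{thm:prime}.

\subsection*{Outline:}

Section \ref{sec:reduction} derives the two corollaries from Theorems \ref{thm:prime} and \ref{thm:even}. Section \ref{sec:rank} introduces the rank of a sequence and extends the lemma of Han and Zhang to the form that we need. Theorems \ref{thm:prime}, \ref{thm:even} and \ref{thm:lower} are proved in sections \ref{sec:prime}, \ref{sec:even} and \ref{sec:lower}, respectively. The last of these sections does not depend on the others.

\section{\label{sec:reduction}Reduction to Factors of the Modulus}

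We use the following classical inequality.

\begin{lem}
\label{lem:reduction}(\cite{Harborth}, see also \cite[Proposition 3.1]{CDGGS}) For all positive integers $k_{1}$ and $k_{2}$,
\[
\s\left(\Zn{k_{1}k_{2}}\right)\leq k_{1}\left(\s\left(\Zn{k_{2}}\right)-1\right)+\s\left(\Zn{k_{1}}\right).
\]
\end{lem}

Fix $n$ and a number $K$. As $k_{1}(k_{2}-1)+(k_{1}-1)=k_{1}k_{2}-1$, Lemma \ref{lem:reduction} shows that the set of moduli $\ell$ satisfying
\begin{equation}
\s\left(\Zn{\ell}\right)\leq K(\ell-1)+1\label{eq:linear}
\end{equation}
is closed under multiplication. By the pigeonhole principle it contains $2$ whenever $K\geq2^{n}$.

For Corollary \ref{cor:general}, take $K=2\gamma_{p}^{n}$. Theorem \ref{thm:prime} and the monotonicity of $\gamma_{p}$ give (\ref{eq:linear}) for every odd prime factor of $k$, and so (\ref{eq:linear}) holds for $k$.

For Corollary \ref{cor:even}, take $K=100\,k^{3/2}\,3.28^{n}$. By hypothesis $k$ is a product of factors each equal to $2$, to $3$, or to $2q$ with $q$ an odd prime power. Each factor satisfies (\ref{eq:linear}), by the pigeonhole principle, Theorem \ref{thm:prime} and Theorem \ref{thm:even}, respectively. Therefore $\s(\Zn{k})\leq K(k-1)+1\leq Kk$.

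\section{\label{sec:rank}The Rank of a Sequence}

Let $q$ be a power of a prime $p$, and let $G=\Zn{q}$. The group ring $R=\F_{p}[G]$ has a basis of monomials $X^{z}=X_{1}^{z_{1}}\cdots X_{n}^{z_{n}}$ with $z\in G$, where we take the coordinates of $z$ in $\{0,\dots,q-1\}$. Setting $T_{i}=X_{i}-1$ gives
\[
R=\F_{p}[T_{1},\dots,T_{n}]/(T_{1}^{q},\dots,T_{n}^{q}),
\]
and so the monomials $T^{v}$ with $v\in\{0,\dots,q-1\}^{n}$ form a second basis. The two are related by
\begin{equation}
X^{z}=\sum_{v}\binom{z}{v}T^{v},\qquad\text{where}\quad\binom{z}{v}=\binom{z_{1}}{v_{1}}\cdots\binom{z_{n}}{v_{n}}.\label{eq:expansion}
\end{equation}
Write $|v|=v_{1}+\cdots+v_{n}$. For a real number $d\geq0$, let $J_{d}$ be the ideal of $R$ spanned by the $T^{v}$ with $|v|>d$, and let
\[
M(d)=\dim R/J_{d}=\#\left\{ v\in\{0,\dots,q-1\}^{n}:\ |v|\leq d\right\} .
\]
Let $V_{d}$ be the space of functions $G\rightarrow\F_{p}$ spanned by $z\mapsto\binom{z}{v}$ with $|v|\leq d$. When $q=p$ these are the polynomial functions of degree at most $d$. The use of binomial coefficients for prime powers follows \cite{BCCGNSU}.

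A function on $G$ extends linearly to $R$, and by (\ref{eq:expansion}) this identifies $V_{d}$ with the dual of $R/J_{d}$. Thus $\dim V_{d}=M(d)$, and $V_{d}$ is invariant under translation because $J_{d}$ is an ideal. We also have
\begin{equation}
V_{d}\cdot V_{d'}\subset V_{d+d'}.\label{eq:product}
\end{equation}
Indeed, in one variable $\binom{z}{a}\binom{z}{b}$ is an integer-valued polynomial of degree $a+b$. It is therefore an integer combination of the $\binom{z}{c}$ with $c\leq a+b$, and those with $c\geq q$ vanish on $\{0,\dots,q-1\}$.

\begin{defn}
Let $B$ be a sequence in $G$, and consider the subspace of $R/J_{d}$ spanned by the $X^{b}$ with $b$ a term of $B$. Its dimension is the \emph{$d$-rank} of $B$, written $\rank_{d}(B)$. The \emph{$d$-span} of $B$ is the set of $z\in G$ for which $X^{z}$ lies in this subspace.
\end{defn}

By duality, $z$ is in the $d$-span of $B$ exactly when every function in $V_{d}$ that vanishes on $B$ also vanishes at $z$. A nonempty sequence has $1\leq\rank_{d}(B)\leq M(d)$. For a positive integer $r$, put
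\[
d_{r}=\frac{n(q-1)}{rq}.
\]
Every monomial in the $T_{i}$ of degree more than $n(q-1)$ is zero in $R$, and hence
\begin{equation}
J_{d_{r}}^{\,rq}=0.\label{eq:nilpotent}
\end{equation}
For $q$ prime and $r=1$, with the degree $n-1$ in place of $d_{1}$, the next two statements are the argument of Han and Zhang \cite{HanZhang}. We will use both $r=1$ and $r=2$.

\begin{lem}
\label{lem:blocks}Let $L=(r+1)q-1$, and let $B_{1},\dots,B_{L}$ be sequences in $G$ whose $d_{r}$-spans have a common element $z$. Then there is a set $I\subset\{1,\dots,L\}$ with $|I|\in\{q,2q,\dots,rq\}$, and a term $b_{i}$ of $B_{i}$ for each $i\in I$, such that $\sum_{i\in I}b_{i}=0$.
\end{lem}

\begin{proof}
For each $i$ there is a linear combination $u_{i}$ of the monomials $X^{b-z}$, with $b$ a term of $B_{i}$, such that $h_{i}=u_{i}-1$ lies in $J_{d_{r}}$. For $\epsilon\in\{0,1\}^{L}$, let $F(\epsilon)$ be the coefficient of $X^{0}$, with respect to the basis $(X^{y})_{y\in G}$, in
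\[
\prod_{i=1}^{L}(1+\epsilon_{i}h_{i})=\prod_{i:\,\epsilon_{i}=1}u_{i}.
\]
By (\ref{eq:nilpotent}), $F$ is given by a polynomial in $\epsilon$ of degree at most $rq-1$, and $F(0)=1$.

Next let $E(\epsilon)=\sum_{j=0}^{q-1}(-1)^{j}e_{j}(\epsilon)$, where $e_{j}$ is the $j$th elementary symmetric polynomial. Then $E(0)=1$, and if $\epsilon$ has $w\geq1$ nonzero entries,
\[
E(\epsilon)=\sum_{j=0}^{q-1}(-1)^{j}\binom{w}{j}=(-1)^{q-1}\binom{w-1}{q-1}.
\]
By Lucas' theorem this is zero in $\F_{p}$ unless $q$ divides $w$.

The polynomial $EF$ has degree at most $L-1$, so each of its monomials omits a variable, and
\[
\sum_{\epsilon\in\{0,1\}^{L}}(-1)^{\epsilon_{1}+\cdots+\epsilon_{L}}E(\epsilon)F(\epsilon)=0.
\]
The term $\epsilon=0$ equals $1$, and so some other term is nonzero. Let $I$ be the support of that $\epsilon$. Then $|I|$ is a positive multiple of $q$ that is at most $L$, and $X^{0}$ occurs in $\prod_{i\in I}u_{i}$. Expanding the product gives terms $b_{i}$ with $\sum_{i\in I}b_{i}=|I|z=0$.
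\end{proof}

\begin{prop}
\label{prop:rank}If a sequence $S$ in $G$ has more than $\left((r+1)q-2\right)\rank_{d_{r}}(S)$ terms, then it has a zero-sum subsequence whose length is one of $q,2q,\dots,rq$.
\end{prop}

\begin{proof}
Let $L=(r+1)q-1$. For $i=1,\dots,L-1$ in turn, remove from $S$ a maximal subsequence $B_{i}$ of the remaining terms whose monomials are linearly independent in $R/J_{d_{r}}$. Each $B_{i}$ has at most $\rank_{d_{r}}(S)$ terms, so some term $z$ is never removed. By maximality, $z$ lies in the $d_{r}$-span of every $B_{i}$. Let $B_{L}$ consist of $z$ alone, and apply Lemma \ref{lem:blocks}. The $B_{i}$ occupy disjoint positions in $S$, so the resulting terms form a subsequence.
\end{proof}

\section{\label{sec:prime}Upper Bounds for $\s\left(\F_{p}^{n}\right)$}

To apply Proposition \ref{prop:rank} we need to estimate $M(d)$. The first bound below is standard, see \cite[Section 4]{Naslund}. For the second we use the Kolmogorov-Rogozin inequality \cite{Rogozin} in the following form: if $Y_{1},\dots,Y_{n}$ are independent integer-valued random variables, none of which takes any one value with probability more than $1-\delta$, then their sum takes no value with probability more than $C_{0}/\sqrt{\delta n}$, where $C_{0}$ is absolute.

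\begin{lem}
\label{lem:monomials}For every $d\geq0$ and $0<x<1$,
\begin{equation}
M(d)\leq\left(\frac{1-x^{q}}{1-x}\right)^{n}x^{-d}.\label{eq:markov}
\end{equation}
If $q=p$ is an odd prime, then $M(d_{1})\leq\gamma_{p}^{n}$, and $M(d_{1})\leq C\gamma_{p}^{n}/\sqrt{n}$ for an absolute constant $C$.
\end{lem}

\begin{proof}
The right side of (\ref{eq:markov}) equals $\sum_{v}x^{|v|-d}$, and each $v$ with $|v|\leq d$ contributes at least $1$. For $q=p$ and $d=d_{1}$ this gives $M(d_{1})\leq\gamma_{p}^{n}$.

Let $Z(x)=1+x+\cdots+x^{p-1}$, and let $\mu(x)=xZ'(x)/Z(x)$ be the mean of the distribution with mass $x^{j}/Z(x)$ at $j\in\{0,\dots,p-1\}$. This mean increases with $x$ and with the number of terms, and the minimum defining $\gamma_{p}$ is attained at the point $\theta$ where $\mu(\theta)=(p-1)/p$. Since $\mu(x)<x/(1-x)$, we have $\mu(2/5)<2/3$. Also $\mu(2/3)=14/19$ when $p=3$, while for $p\geq5$ it is at least $66/65$, the value for four terms. Hence $2/5<\theta<2/3$.

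Let $Y$ be the sum of $n$ independent variables with the above distribution at $x=\theta$. The number of $v$ with $|v|=j$ is $Z(\theta)^{n}\theta^{-j}\,\mathbb{P}(Y=j)$, and so
\[
M(d_{1})=\gamma_{p}^{n}\sum_{j\leq d_{1}}\theta^{d_{1}-j}\,\mathbb{P}(Y=j)\leq3\gamma_{p}^{n}\max_{j}\mathbb{P}(Y=j).
\]
The largest atom of each summand of $Y$ is $1/Z(\theta)\leq5/7$, and the Kolmogorov-Rogozin inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $S$ be a sequence in $\F_{p}^{n}$ with no zero-sum subsequence of length $p$. By Proposition \ref{prop:rank} with $q=p$ and $r=1$, its length is at most
\[
(2p-2)\rank_{d_{1}}(S)\leq2(p-1)M(d_{1}).
\]
All of the stated bounds now follow from Lemma \ref{lem:monomials}.
\end{proof}

\section{\label{sec:even}Upper Bounds for $\s\left(\Zn{2q}\right)$}

Let $q$ be an odd prime power, and identify $\Zn{2q}$ with $\F_{2}^{n}\times G$. Throughout this section we fix a sequence of length $N$ in this group with no zero-sum subsequence of length $2q$. For a position $x\in\{1,\dots,N\}$, let $g(x)\in G$ be the second component of the term at $x$. We sort the positions into at most $2^{n}$ \emph{classes} according to the first component. Two terms in one class cancel in $\F_{2}^{n}$, and therefore
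\begin{equation}
\text{no }q\text{ disjoint pairs, each inside a class, have values of }g\text{ summing to }0.\label{eq:nopairs}
\end{equation}
The first step is to pass to a large set of positions that can be separated within each class by functions of degree $d_{2}$.

\begin{lem}
\label{lem:separate}There is a set $B$ of at least $N/(4q)$ positions with the following property. For each $y\in B$ there is a function $Q_{y}\in V_{d_{2}}$ such that $Q_{y}(g(y))=1$, while $Q_{y}(g(y'))=0$ for every other $y'\in B$ in the class of $y$.
\end{lem}

\begin{proof}
Consider a nonempty class, and let $\rho\geq1$ be the $d_{2}$-rank of its sequence of values of $g$. Suppose that the class has more than $(3q-2)\rho+q$ positions. By Proposition \ref{prop:rank} with $r=2$, and by (\ref{eq:nopairs}), it contains $q$ positions on which $g$ sums to zero. More than $(3q-2)\rho$ positions remain, so it contains a second such set disjoint from the first. Their union contradicts (\ref{eq:nopairs}).

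Thus the class has at most $4q\rho$ positions. Choose $\rho$ of them whose monomials $X^{g(y)}$ are linearly independent in $R/J_{d_{2}}$, and let $B$ be the union of these choices over all classes. The functions $Q_{y}$ exist because $V_{d_{2}}$ is the dual of $R/J_{d_{2}}$.
\end{proof}

Let $\Gamma$ be the set of two-element subsets of $B$ that lie inside a class. We regard these as the edges of a graph on $B$, and for $e=\{x,y\}$ we put $g(e)=g(x)+g(y)$. We say that $e$ is \emph{spanned} by a set of edges $F$ if $g(e)$ lies in the $d_{1}$-span of $(g(f))_{f\in F}$. An edge $e\in F$ is \emph{exposed in $F$} if it has an endpoint $x$ such that $e$ is not spanned by the edges of $F$ avoiding $x$. For the rest of the section, write $M=M(d_{1}+d_{2})$.

\begin{lem}
\label{lem:exposed}For every $F\subset\Gamma$, at most $M$ edges are exposed in $F$.
\end{lem}

\begin{proof}
Let $e=\{x,y\}$ be exposed in $F$, with $x$ the endpoint in the definition. There is a function $P\in V_{d_{1}}$ with $P(g(e))\neq0$ and with $P(g(f))=0$ for all $f\in F$ avoiding $x$. By translation invariance and (\ref{eq:product}), the function
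\[
P_{e}(z)=P(z)\,Q_{y}(z-g(x))
\]
belongs to $V_{d_{1}+d_{2}}$, and $P_{e}(g(e))\neq0$. Let $f$ be any other edge of $F$. If $f$ avoids $x$, then the first factor vanishes at $g(f)$. Otherwise $f=\{x,y'\}$ with $y'\neq y$ in the class of $y$, and the second factor vanishes. So the functions $P_{e}$ attached to the exposed edges are linearly independent, and there are at most $\dim V_{d_{1}+d_{2}}=M$ of them.
\end{proof}

An edge that is not exposed can be traded for edges that miss one of its endpoints. By doing this twice we obtain the disjoint blocks that Lemma \ref{lem:blocks} asks for. The counting below is a random sampling argument of the kind used by Clarkson and Shor \cite{ClarksonShor}.

\begin{lem}
\label{lem:disjoint}Let $L\geq1$, and suppose that $|\Gamma|>32L^{3}M$. Then there are disjoint sets $W_{1},\dots,W_{L}\subset B$, and an edge that is spanned, for every $i$, by the edges inside $W_{i}$.
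\end{lem}

\begin{proof}
For $F\subset\Gamma$ and $U\subset B$, let $F[U]$ denote the edges of $F$ inside $U$, and let
\[
F\langle U\rangle=\left\{ e\in F:\ e\text{ is not exposed in }F[U\cup e]\right\} .
\]
Suppose that $F$ is fixed, and that $U$ contains each vertex covered by $F$ independently with probability $\delta$. The event $e\notin F\langle U\rangle$ depends only on $U\setminus e$, so it is independent of the event $e\subset U$. When both occur, $e$ is exposed in $F[U]$. Lemma \ref{lem:exposed} therefore gives
\begin{equation}
\E\left|F\setminus F\langle U\rangle\right|\leq M/\delta^{2}.\label{eq:sampling}
\end{equation}

Place each vertex of $B$, independently and uniformly, in one of $2L$ sets $U_{1},\dots,U_{L}$, $U_{1}',\dots,U_{L}'$. Let $F_{i}$ consist of the edges of $\Gamma\langle U_{i}\rangle$ that are disjoint from $U_{i}$, and let $F_{i}'=F_{i}\langle U_{i}'\rangle$. Once $U_{i}$ is given, $F_{i}$ is fixed, and $U_{i}'$ contains each vertex outside $U_{i}$ independently with probability $1/(2L-1)$. By (\ref{eq:sampling}), each of the sets $\Gamma\setminus\Gamma\langle U_{i}\rangle$ and $F_{i}\setminus F_{i}'$ has expected size at most $4L^{2}M$.

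An edge misses $U_{1}\cup\cdots\cup U_{L}$ with probability $1/4$. If it does so, and lies in none of these $2L$ sets, then it belongs to every $F_{i}'$. Hence
\[
\E\left|F_{1}'\cap\cdots\cap F_{L}'\right|\geq\frac{|\Gamma|}{4}-8L^{3}M>0.
\]
Fix an outcome in which this intersection contains an edge $e=\{x,y\}$, and set $W_{i}=U_{i}\cup U_{i}'$.

As $e\in F_{i}'$, it is spanned by edges of $F_{i}$ inside $U_{i}'\cup\{y\}$. Such an edge $f$ either lies inside $U_{i}'$, or has the form $\{y,y'\}$ with $y'\in U_{i}'$. In the second case, as $f\in\Gamma\langle U_{i}\rangle$, it is spanned by edges inside $U_{i}\cup\{y'\}$, which is a subset of $W_{i}$. It follows that $e$ is spanned by the edges inside $W_{i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Take $L=2q-1$, and suppose that $|\Gamma|>32L^{3}M$. With $W_{i}$ as in Lemma \ref{lem:disjoint}, apply Lemma \ref{lem:blocks} with $r=1$ to the sequences $(g(f))_{f\in\Gamma[W_{i}]}$. We obtain $q$ edges, lying in different sets $W_{i}$ and hence disjoint, on which $g$ sums to zero. This contradicts (\ref{eq:nopairs}), and so $|\Gamma|\leq256q^{3}M$.

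There are at most $2^{n}$ classes, so the Cauchy-Schwarz inequality gives $2|\Gamma|\geq|B|^{2}/2^{n}-|B|$. Thus
\[
|B|\left(|B|-2^{n}\right)\leq512\,q^{3}\,2^{n}M.
\]
Since $d_{1}+d_{2}\leq3n/2$, inequality (\ref{eq:markov}) with $x=3/5$ shows that
\[
2^{n}M\leq\left(5\,(5/3)^{3/2}\right)^{n}=\left(3125/27\right)^{n/2}<3.28^{2n}.
\]
Therefore
\[
|B|\leq2^{n}+\sqrt{512}\,q^{3/2}\,3.28^{n}\leq23\,q^{3/2}\,3.28^{n},
\]
and $N\leq4q|B|\leq92\,q^{5/2}\,3.28^{n}$. The theorem follows.
\end{proof}

\section{\label{sec:lower}Lower Bounds for $\s\left(\Zn{k}\right)$}

Extending the terminology of \cite{Zakharov}, call a set $A\subset\Z^{n}$ \emph{$k$-hollow} if $k$ elements of $A$, repetitions allowed, can sum to zero modulo $k$ only when they are all equal. Cartesian products of $k$-hollow sets are $k$-hollow, and taking each element of $A$ exactly $k-1$ times shows that
\begin{equation}
\s\left(\Zn{k}\right)\geq(k-1)|A|+1.\label{eq:hollow}
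\end{equation}
A sum of $k$ integers vanishes modulo $k$ when their average is an integer, so we may think of each coordinate as a test that some average is integral. We will use many tests, arranged so that few of them can fail at once. The following definition keeps track of this.

\begin{defn}
A \emph{test system} is a finite set $D$ with a marked element $o$, together with a list $(f_{1},c_{1}),\dots,(f_{L},c_{L})$ of pairs of functions $D\rightarrow\Z_{\geq0}$, such that:
\begin{enumerate}
\item[(a)] The function $c_{1}$ is identically $1$, the function $f_{1}$ vanishes at $o$ and nowhere else, and $w=c_{2}+\cdots+c_{L}$ vanishes at $o$.
\item[(b)] If $\alpha$ is a probability measure on $D$, and $l$ is the least index with $\E_{\alpha}f_{l}\notin\Z$, then $\E_{\alpha}c_{l}\geq1$.
\item[(c)] If $\E_{\alpha}f_{l}\in\Z$ for every $l$, then $\alpha$ is a point mass.
\end{enumerate}
For a fixed real number $\lambda>1$, the \emph{weight} of the system is the polynomial
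\[
W_{D}(t)=\sum_{a\in D}t^{f_{1}(a)}\lambda^{-w(a)}.
\]
\end{defn}

The simplest example is $D_{0}=\{0,1\}$, with $o=0$ and the single test $f_{1}(a)=a$. Its weight is $1+t$. The next proposition shows that $c_{l}$ measures the number of dimensions that the test $f_{l}$ costs.

\begin{prop}
\label{prop:transfer}Suppose that some test system has $W_{D}(1)>\lambda$. Then there are positive integers $m$ and $n_{1}$, and a set $A\subset\Z^{n_{1}}$ with $|A|>\lambda^{n_{1}}$, such that $A$ is $k$-hollow for every $k\geq2$ having no prime factor less than $m$.
\end{prop}

\begin{proof}
Define the type of $\vec{a}=(a_{1},\dots,a_{m})\in D^{m}$ to be $\vec{r}=(r_{1},\dots,r_{L})$, where $r_{l}=\sum_{i}c_{l}(a_{i})$, and let $A_{\vec{r}}$ be the set of elements of type $\vec{r}$. Then
\[
\sum_{\vec{r}}|A_{\vec{r}}|\,\lambda^{-(r_{1}+\cdots+r_{L})}=\left(W_{D}(1)/\lambda\right)^{m}.
\]
The right side grows exponentially with $m$, while the number of types grows polynomially. We may therefore fix $m$ and $\vec{r}$ such that $|A_{\vec{r}}|>\lambda^{n_{1}}$, where $n_{1}=r_{1}+\cdots+r_{L}$. Define $\phi:A_{\vec{r}}\rightarrow\Z^{n_{1}}$ by
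\[
\phi(\vec{a})=\left(\sum_{i=1}^{m}i^{j}f_{l}(a_{i})\right)_{1\leq l\leq L,\ 0\leq j<r_{l}}.
\]

Let $k$ be as in the statement, and suppose that $\vec{a}^{(1)},\dots,\vec{a}^{(k)}\in A_{\vec{r}}$ have images summing to zero modulo $k$. Let $\alpha_{i}$ be the distribution of $a_{i}^{(\nu)}$ for a uniformly random $\nu\in\{1,\dots,k\}$. We claim that $\E_{\alpha_{i}}f_{l}\in\Z$ for all $i$ and $l$, and argue by induction on $l$.

Assume the claim for all indices less than $l$, and let $I$ be the set of $i$ with $\E_{\alpha_{i}}f_{l}\notin\Z$. By (b), and because $c_{l}$ is nonnegative,
\[
|I|\leq\sum_{i=1}^{m}\E_{\alpha_{i}}c_{l}=r_{l}.
\]
The integer $s_{i}=k\,\E_{\alpha_{i}}f_{l}$ is nonzero modulo $k$ exactly when $i\in I$, and our assumption gives
\[
\sum_{i\in I}i^{j}s_{i}\equiv0\pmod{k}\qquad\text{for }0\leq j<|I|.
\]
If $I$ were nonempty, this would be a Vandermonde system whose determinant is, up to sign, a product of integers between $1$ and $m-1$. Such a product is invertible modulo $k$, which forces $s_{i}\equiv0$ for $i\in I$. So $I$ is empty, and the claim follows.

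By (c), every $\alpha_{i}$ is a point mass, that is $\vec{a}^{(1)}=\cdots=\vec{a}^{(k)}$. Applying this to $k-1$ copies of one element and one copy of another shows that $\phi$ is injective. The set $A=\phi(A_{\vec{r}})$ has the required properties.
\end{proof}

It remains to build a test system of large weight, and we do so recursively.

\begin{lem}
\label{lem:compose}Given test systems $D$ and $D'$, there is a test system $D*D'$ with weight
\[
W_{D*D'}(t)=\left(1+\left(W_{D}(1)-1\right)\frac{t}{\lambda}\right)W_{D'}\left(\frac{t}{\lambda}\right).
\]
\end{lem}

\begin{proof}
We write $o'$, $f_{l}'$, $c_{l}'$, $L'$ and $w'$ for the data of $D'$. Take the set $D\times D'$ with marked element $(o,o')$, regard functions on either factor as functions on the product, and let
\[
h(a,a')=\mathbf{1}_{a\neq o}+f_{1}'(a').
\]
The list for $D*D'$ is
\[
(h,1),\ (f_{1},h),\ (f_{2},c_{2}),\dots,(f_{L},c_{L}),\ (f_{2}',c_{2}'),\dots,(f_{L'}',c_{L'}').
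\]
Condition (a) is immediate. Condition (b) is trivial at the first place, so to check (b) and (c) we may take a probability measure $\alpha$ with $\E_{\alpha}h\in\Z$.

If $\E_{\alpha}f_{1}\notin\Z$, then $a\neq o$ with positive probability. The integer $\E_{\alpha}h$ is then positive, and so at least $1$, as (b) requires. If the first average that is not an integer is $\E_{\alpha}f_{l}$ with $l\geq2$, then (b) follows from (b) for $D$. Finally, suppose that $\E_{\alpha}f_{l}\in\Z$ for all $l$. By (c) for $D$, the coordinate $a$ is constant on the support of $\alpha$, and hence $\E_{\alpha}f_{1}'=\E_{\alpha}h-\mathbf{1}_{a\neq o}$ is an integer. The remaining cases of (b), as well as (c), now follow from (b) and (c) for $D'$.

The costs after the first add up to $h+w+w'$. Hence
\[
W_{D*D'}(t)=\sum_{a,a'}\left(\frac{t}{\lambda}\right)^{h(a,a')}\lambda^{-w(a)-w'(a')}=\Bigl(1+\frac{t}{\lambda}\sum_{a\neq o}\lambda^{-w(a)}\Bigr)W_{D'}\left(\frac{t}{\lambda}\right),
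\]
and the inner sum equals $W_{D}(1)-1$.
\end{proof}

\begin{rem}
The system $D_{0}*D_{0}$ has weight $(1+1/\lambda)^{2}$ at $t=1$, which exceeds $\lambda$ for $\lambda=2.147$. So a single step already improves on (\ref{eq:Edel}). Concretely, one takes the vectors in $\{0,1\}^{2m}$ with exactly $r$ ones, and records the $m$ sums $b_{2i-1}+b_{2i}$ together with $r$ Reed-Solomon checks of $(b_{1},b_{3},\dots,b_{2m-1})$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\lambda=2.316$, and define $D_{j+1}=D_{j}*(D_{j}*D_{0})$ for $j\geq0$. By Lemma \ref{lem:compose}, the numbers $x_{j}=W_{D_{j}}(1)-1$ satisfy $x_{0}=1$ and $x_{j+1}=\Phi(x_{j})$, where
\[
\Phi(x)=\left(1+\frac{x}{\lambda}\right)\left(1+\frac{x}{\lambda^{2}}\right)\left(1+\frac{1}{\lambda^{2}}\right)-1.
\]
Direct evaluation gives
\[
\Phi(1.316)=1.31707\ldots\qquad\text{and}\qquad\Phi'(1.316)=0.984\ldots.
\]
Since $\Phi'$ is increasing, $\Phi(x)-x$ is decreasing on $[0,1.316]$, and it exceeds $0.001$ throughout this interval. It follows that $x_{j}>1.316$ for some $j$, or equivalently that $W_{D_{j}}(1)>\lambda$.

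Let $m$, $n_{1}$ and $A$ be given by Proposition \ref{prop:transfer}, and put $p_{0}=m$. The product of $\lfloor n/n_{1}\rfloor$ copies of $A$, padded with zero coordinates, is a $k$-hollow subset of $\Z^{n}$ of size at least $|A|^{n/n_{1}-1}$. As $|A|^{1/n_{1}}>\lambda$, this is at least $\lambda^{n}$ for all $n\geq n_{0}$, with $n_{0}$ independent of $k$. The theorem follows from (\ref{eq:hollow}).
\end{proof}

\end{document}
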